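# Lattices of positive deficiency, without L²-cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lott's classification of the lattices of positive deficiency in connected Lie groups. A count of 2-cycles in finite covers replaces the L²-theory. Applied to a single irreducible quotient of the lattice, it also removes the need to classify lattices of cohomological dimension two.

## 1. Introduction

The *deficiency* def Γ of a finitely presented group Γ is the maximum, over its finite presentations, of the number of generators minus the number of relators.

**Theorem.** *Let Γ be a lattice in a connected Lie group G, with def Γ > 0. Then one of the following holds.*

* **(a)** *Γ has a finite normal subgroup F such that Γ/F is isomorphic to a lattice in PSL₂(ℝ).*
* **(b)** *def Γ = 1, and Γ is isomorphic to a torsion-free nonuniform lattice in ℝ × PSL₂(ℝ) or in PSL₂(ℂ).*
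* **(c)** *def Γ = 1, and Γ is ℤ or ℤ².*

*Moreover, F = 1 in (a).*

### Previous work

Lubotzky [Lu, Proposition 6.2] treated lattices in simple Lie groups. He proved def Γ ≤ 0 in higher rank and for Sp(n,1) and F₄. For SO(n,1) with n ≥ 3 and SU(n,1) with n ≥ 2 he proved def Γ ≤ 1.

The Theorem is due to Lott [Lo, Theorem 2], whose statement allows the Klein bottle group in (c) and does not assert F = 1. These two refinements are due to Hillman [H2]. I know of no proof of the classification independent of Lott's.

Lott's proof has two halves.

1. Outside case (a), a presentation of positive deficiency is aspherical. This uses Hillman's L²-criterion [H1], two theorems of Cheeger and Gromov (on amenable normal subgroups and on finite-volume quotients), and the computation of L²-harmonic forms on symmetric spaces.
2. The lattices of geometric dimension at most two are examined. There are four cases for the intersection with the amenable radical, and subcases for the semisimple quotient and its coverings. The tools are the Borel–Serre dimension formula (which applies in higher rank through arithmeticity), finite-volume Gauss–Bonnet with proportionality, and Seifert fibrations.

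### What is new

The contribution here is the proof, which uses none of the tools just listed. It rests on two observations.

* **Asphericity follows from counting.** One nonzero 2-cycle in an infinite, residually finite regular cover produces arbitrarily many independent twisted cycles in finite covers. If the difference of the first and second twisted Betti numbers stays bounded above, the Euler characteristic leaves no room for them (Lemma 1).
* **One irreducible factor suffices.** Map a suitable finite-index subgroup of Γ onto one irreducible lattice. Positive deficiency forces the kernel to have cyclic abelianization (Lemmas 2 and 3), and residual nilpotence then makes the kernel cyclic. This handles the radical, the centre and all other factors at once.

Beyond basic structure theory, the inputs about lattices are two classical vanishing theorems in degree one, stated in (F4). By themselves they give only bounds of Lubotzky's type. No lemma of [Lo] is used.

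Lemma 1 is a finite-dimensional counterpart of Hillman's criterion, in the spirit of Lück's approximation theorem [Lü], but it uses neither. Lemma 2 is akin to Bieri's dimension arguments [Bi]. Lemma 3 resembles an estimate of Hillman and Schmidt for pro-p groups [HS].

## 2. Quoted facts

Write $h_i(H;V)=\dim H_i(H;V)$ and $b_i(H)=h_i(H;\mathbb R)$. We use textbook group cohomology [Br], including Stallings' theorem that a finitely generated group of cohomological dimension one is free.

Divide G by its largest connected amenable normal subgroup, and then divide by the centre. This gives a map π: G → S, where S is connected and semisimple, with trivial centre and no compact factors. The kernel R of π is amenable.

**(F1)** *The group Λ = π(Γ) is a lattice in S. The group A = Γ ∩ R is cocompact in R and virtually polycyclic.*

This is the Auslander–Mostow structure theory, from which Lott also starts. For the fact that Λ and A are lattices, see [GS, Lemma 2.1], with [Ra, 1.13 and 5.17] for the centre. Lattices in amenable Lie groups are cocompact [BCGM, §1]. Discrete amenable subgroups of connected Lie groups are virtually polycyclic [CM, Proposition 5.11].

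**(F2)** *If S ≠ 1, then $S=S_1\times\dots\times S_k$ and Λ has a finite-index subgroup $\Lambda_1\times\dots\times\Lambda_k$, where each $\Lambda_j$ is a torsion-free, nonabelian, irreducible lattice in $S_j$.* See [Ra, Chapter V, especially 5.22], together with Selberg's lemma.

**(F3)** *A finitely generated subgroup of $GL_m(\mathbb R)$ is residually finite and virtually residually nilpotent* (Malcev, Platonov; see [Weh, Chapter 4]). *Virtually polycyclic groups are residually finite* (Hirsch).

**(F4)** *Let Q be a torsion-free irreducible lattice in a group S as above, whose symmetric space has dimension n.*

1. *If S has real rank at least two, then $b_1(Q)=0$* (Kazhdan, Margulis [Ma]).
2. *If S has real rank one and n ≥ 4, then $H^1(Q;\mathfrak s)=0$, where $\mathfrak s$ is the adjoint representation* (Weil [We] in the uniform case, Garland–Raghunathan [GR] otherwise).

**(F5)** *In real rank one, the locally symmetric manifold of Q is the interior of a compact manifold whose boundary components, if any, are π₁-injective infranilmanifolds* [GR]. *Hence cd Q = n if Q is uniform, and cd Q = n − 1 otherwise. If n = 3, then χ(Q) = 0.*

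## 3. Three lemmas on 2-complexes

Throughout this section, Y is a finite connected 2-complex with χ(Y) ≤ 0, and Δ = π₁Y. For every field $\mathbb F$, the map $H_2(Y;\mathbb F)\to H_2(\Delta;\mathbb F)$ is onto. Therefore

$$h_1(\Delta;\mathbb F)-h_2(\Delta;\mathbb F)\ \ge\ 1-\chi(Y)\ \ge\ 1. \tag{1}$$

Let N be a **finitely generated** normal subgroup of Δ such that Q = Δ/N is infinite. Let Ŷ → Y be the cover with fundamental group N. The deck group Q permutes the cells of Ŷ freely, so:

(∗) Every nonzero cellular 2-cycle of Ŷ, with any constant coefficients, has infinitely many translates with pairwise disjoint supports.

**Definition.** An infinite, finitely presented, residually finite group has *bounded defect* if it has a finite-dimensional real representation V ≠ 0 such that $h_1(P;V)-h_2(P;V)$ is bounded above as P ranges over its finite-index subgroups.

**Lemma 1.** *If Q has bounded defect, then χ(Y) = 0 and H₂(Ŷ;ℤ) = 0. If in addition N = 1, then Y is aspherical.*

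*Proof.* Let N be generated by d elements, and let P ≤ Q have finite index m. Attach d two-cells to Ŷ/P along these generators. The resulting 2-complex $Y_P$ has fundamental group P and Euler characteristic mχ(Y) + d. Its universal cover $\widetilde Y_P$ contains Ŷ as the preimage of Ŷ/P.

Let $K_P$ be the kernel of the surjection $H_2(Y_P;V)\to H_2(P;V)$. Computing the Euler characteristic with coefficients in V gives

$$(m\chi(Y)+d)\dim V=h_0(P;V)-h_1(P;V)+h_2(P;V)+\dim K_P .$$

So there is a constant C, independent of P, with

$$0\le \dim K_P\le m\,\chi(Y)\dim V+C .$$

Since m can be arbitrarily large, χ(Y) = 0. Hence $\dim K_P\le C$ for all P.

Fix v ≠ 0 in V. An integral 2-cycle z of Ŷ gives a cycle z ⊗ v in $C_2(\widetilde Y_P)\otimes_P V=C_2(Y_P;V)$. This cycle lies in $K_P$, because z bounds in the universal cover of a K(P,1) containing $Y_P$.

Suppose z ≠ 0. By (∗), it has translates $z_1,\dots,z_t$ with disjoint supports, where t > C. Only finitely many elements of Q∖{1} carry a cell of these supports to another such cell. By residual finiteness, choose P containing none of them. Then the cycles $z_i\otimes v$ are nonzero and have disjoint supports in $Y_P$. As $Y_P$ has no 3-cells, they are linearly independent in $K_P$. This contradicts t > C, so H₂(Ŷ;ℤ) = 0.

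If N = 1, then Ŷ is simply connected and acyclic, hence contractible. ∎

**Lemma 2.** *If H₂(Ŷ;ℤ) = 0 and 2 ≤ cd Q < ∞, then N is perfect.*

*Proof.* Put $W=N^{\rm ab}=H_1(\hat Y;\mathbb Z)$. For each prime p, the group $H_2(\hat Y;\mathbb F_p)=\operatorname{Tor}(W,\mathbb F_p)$ is finite, hence zero by (∗). So W is free abelian of finite rank.

The cellular chains $C_i$ and 1-cycles $Z_1$ of Ŷ form exact sequences of ℤQ-modules

$$0\to C_2\to Z_1\to W\to0,\qquad 0\to Z_1\to C_1\to C_0\to\mathbb Z\to0,$$

in which the $C_i$ are free. Let c = cd Q, and let U be any ℤQ-module. The second sequence gives $\operatorname{Ext}^c(Z_1,U)=H^{c+2}(Q;U)=0$. Since c ≥ 2, we also have $\operatorname{Ext}^{c-1}(C_2,U)=0$. The first sequence now gives

$$H^c(Q;W^*\otimes U)=\operatorname{Ext}^c(W,U)=0 .$$

If W ≠ 0, every ℤQ-module L is a quotient of $W^*\otimes W\otimes L$, by evaluation. The functor $H^c(Q;-)$ is right exact, so $H^c(Q;L)=0$ for every L. This contradicts c = cd Q. ∎

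**Lemma 3.** *If Q is a torsion-free lattice in PSL₂(ℝ), then $N^{\rm ab}$ is cyclic.*

*Proof.* Fix a prime p and put $W=H_1(N;\mathbb F_p)$. It suffices to show that dim W ≤ 1. Since $H_3(Q;\mathbb F_p)=0$, the Lyndon–Hochschild–Serre spectral sequence gives

$$h_1(\Delta;\mathbb F_p)\le b_1(Q)+h_0(Q;W),\qquad h_2(\Delta;\mathbb F_p)\ge h_1(Q;W).$$

Also $h_0(Q;W)-h_1(Q;W)\le\chi(Q)\dim W$, because Q is a surface group. Thus (1) yields

$$1\le b_1(Q)+\chi(Q)\dim W .$$

Either Q is free, with $b_1\ge2$ and $\chi=1-b_1$, or the surface is closed, with $b_1\ge4$ and $\chi=2-b_1$. In both cases χ < 0 and $b_1+2\chi\le0$. So dim W ≤ 1. ∎

## 4. Proof of the Theorem

Let X be the 2-complex of a presentation realizing def Γ, so that χ(X) = 1 − def Γ ≤ 0. Section 3 applies to every finite connected cover of X. In particular, (1) holds for every finite-index subgroup of Γ, and Γ is infinite.

Asphericity and the vanishing of χ descend from finite covers. So Lemma 1 with N = 1 gives:

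(†) If some finite-index subgroup of Γ has bounded defect, then X is aspherical and χ(X) = 0. Hence def Γ = 1, cd Γ ≤ 2, and Γ is torsion-free.

### Case 1: S = 1

By (F1), Γ is uniform and virtually polycyclic. The first Betti numbers of its subgroups are at most its Hirsch length. So Γ has bounded defect, and (†) applies.

Let K be a maximal compact subgroup of G. Then $\Gamma\backslash G/K$ is a closed aspherical manifold of dimension cd Γ ≤ 2 and Euler characteristic zero. It is orientable because G is connected. It is therefore a circle or a torus, which gives (c).

### Choosing one factor

Now assume S ≠ 1. By (F2) and (F3), there is a finite-index subgroup Δ ≤ Γ such that Ad(Δ) is residually nilpotent and $\pi(\Delta)=\Lambda_1\times\dots\times\Lambda_k$ is as in (F2). Here Ad is the adjoint representation of G. Let Y be the corresponding cover of X, and put

$$Q=\Lambda_1,\qquad N=\ker(\Delta\to Q).$$

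The group N is an extension of $\Lambda_2\times\dots\times\Lambda_k$ by A ∩ Δ. The former is a quotient of Δ and the latter is virtually polycyclic, so N is finitely generated. Thus Q is finitely presented, and it is residually finite by (F3). We claim:

(‡) If $N^{\rm ab}$ is cyclic, then N is cyclic.

Indeed, let $\gamma_jN$ be the lower central series. The group $\gamma_2N/\gamma_3N$ is a quotient of $\bigwedge^2N^{\rm ab}=0$, so $\gamma_2N=\gamma_jN$ for all j ≥ 2. Residual nilpotence gives $\mathrm{Ad}(\gamma_2N)=1$, so $\gamma_2N$ is central in G. Hence $\gamma_2N=\gamma_3N=1$, which proves (‡).

Let n ≥ 2 be the dimension of the symmetric space of S₁.

### Case 2: n ≥ 3

The group Q has bounded defect. To see this, let P ≤ Q have finite index.

* In higher rank, $b_1(P)=0$ by (F4).
* In rank one with n ≥ 4, $h_1(P;\mathfrak s^*)=\dim H^1(P;\mathfrak s)=0$ by (F4).
* If n = 3, then χ(P) = 0, so $b_1(P)-b_2(P)=1-b_3(P)\le1$.

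Also 2 ≤ cd Q ≤ n. The lower bound follows from (F5) in rank one. In higher rank it holds because $b_1(Q)=0$, so Q is not free.

By Lemmas 1 and 2, N is perfect, so N = 1 by (‡). Thus k = 1, Δ ≅ Q, and (†) applies. The group A meets Δ trivially, so it is finite. Since Γ is torsion-free, A = 1 and Γ ≅ Λ.

By (1), $b_1(Q)\ge1$, so S has rank one. Since cd Q ≤ 2, (F5) shows that n = 3 and that Q is nonuniform. Thus S = PSL₂(ℂ), which gives (b).

### Case 3: n = 2

Here S₁ = PSL₂(ℝ). By Lemma 3 and (‡), N is cyclic. It follows that k = 1, that S = PSL₂(ℝ), and that N = A ∩ Δ has finite index in A. If A is finite, then (a) holds with F = A.

Suppose A is infinite, so that N ≅ ℤ. Replace Δ by the centralizer of N in Δ, which has index at most two, and replace Q by its image. Now Δ is a central extension of Q by ℤ.

If Q were uniform, Δ would be the fundamental group of an oriented circle bundle over a closed oriented hyperbolic surface. Poincaré duality would give $b_1(\Delta)=b_2(\Delta)$, contrary to (1). So Q is nonuniform, hence free, and Δ ≅ ℤ × Q.

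This group is residually finite. Each of its finite-index subgroups is again ℤ × (free), and so has $b_1-b_2=1$. Therefore (†) applies. Being torsion-free and virtually cyclic, A is infinite cyclic, say A = ⟨a⟩.

*The element a is central in Γ.* Since $R\to A\backslash R$ is an infinite cyclic cover of a compact manifold, there is a continuous function ℓ: R → ℝ with ℓ(1) = 0 and ℓ(ar) = ℓ(r) + 1. Its zero set D is compact. Suppose that $\gamma a\gamma^{-1}=a^{-1}$ for some γ ∈ Γ, and choose a path $g_t$ from 1 to γ in G. For each j ≥ 1, the function $t\mapsto\ell(g_ta^jg_t^{-1})$ runs from j to −j, so it has a zero. Thus every $a^j$ lies in the compact set $\bigcup_t g_t^{-1}Dg_t$. This contradicts the discreteness of A.

The group Λ = Γ/A is virtually free, so H²(Λ;ℝ) = 0. By the inflation–restriction sequence, there is a homomorphism φ: Γ → ℝ with φ(a) = 1. The homomorphism

$$(\varphi,\pi):\Gamma\to\mathbb R\times \mathrm{PSL}_2(\mathbb R)$$

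is injective. Its image meets ℝ in ℤ and projects onto the nonuniform lattice Λ. The image is therefore a nonuniform lattice, which gives (b).

This proves Lott's theorem, with the Klein bottle group excluded.

### The refinement F = 1

Suppose that in Case 3 the group A is finite and contains an element of prime order p. The centralizer H of A in Δ has finite index in Γ. It is a central extension of the surface group π(H) by the finite group B = A ∩ H.

Choose P ≤ π(H) of index |B|. The extension splits over P. This is clear if P is free. For a closed surface, the restriction map from H²(π(H);B) = B to H²(P;B) = B is multiplication by the index, hence zero.

So Γ has a finite-index subgroup ℤ/p × P. With coefficients in $\mathbb F_p$, the Künneth formula gives $h_2\ge1+b_1(P)=h_1$ for this subgroup, contrary to (1). ∎

**Remark.** Lott derives his supplementary volume bounds [Lo, Theorem 3] by applying Gauss–Bonnet to the inequality def Γ ≤ 1 − χ(Γ), for lattices in SO(4,1), SU(2,1) and PSL₂(ℝ)². This inequality also needs no L²-theory. A torsion-free subgroup P of index m is the fundamental group of an aspherical 4-manifold of finite type, so

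$$m(1-\operatorname{def}\Gamma)\ \ge\ 1-b_1(P)+b_2(P)\ =\ \chi(P)+b_3(P)-b_4(P)\ \ge\ m\chi(\Gamma)-1 .$$

Divide by m and let m → ∞.
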